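\documentclass[twocolumn,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\text{Tr}\,}
\newcommand{\Dom}{\text{Dom}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Sufficiency of the Fluctuation-Dissipation Relations for Continuous Quantum Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating fluctuation-dissipation relation for continuous quantum measurements is known to be necessary for thermal equilibrium. It is shown to be sufficient as well: every positive, causal and stationary characteristic functional obeying it belongs to a quantum system in a Kubo-Martin-Schwinger state, and this system is unique. If the relation holds only up to a factor, then the state is thermal up to the same factor, and this bound is sharp. The whole relation follows from the work equality alone, once one auxiliary qubit is allowed. Sufficiency fails at infinite temperature.
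\end{abstract}

\maketitle

\section{Introduction}

The Nyquist formula~\cite{nyq} and the Callen-Welton theorem~\cite{cw} tie (i) the equilibrium noise of a system to (ii) its linear response. Efremov and Stratonovich found similar relations of third and fourth order~\cite{efr,str}, and Bochkov and Kuzovlev obtained all orders from one generating formula~\cite{bk}. For a continuously observed quantum system, the generating fluctuation-dissipation relation (FDR) was derived by Kuzovlev~\cite{kuz}. It connects the characteristic functional (CF) of a system in the canonical state with the CF of the time-reversed system. On the Schwinger-Keldysh contour the same relation is known as the dynamical Kubo-Martin-Schwinger (KMS) symmetry~\cite{chou,wh,sie,abc}. It now serves as an axiom of effective theories of dissipative media~\cite{cgl}.

The opposite direction matters whenever the CF is all that one has, because it was measured or postulated. If such a CF obeys the FDR, is there an equilibrium quantum system behind it?

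One could expect a negative answer. The CF contains only two-branch correlators, whose times first increase and then decrease. Equilibrium, that is the KMS condition~\cite{hhw,br}, concerns products taken in any order. From the fourth order on, there are out-of-time-order correlators which no cyclic permutation brings to the two-branch form~\cite{oto}. They obey their own FDR~\cite{tsu} and their own positivity conditions, and these might impose further restrictions on the CF.

The known converse results leave this open. Sieberer {\it et al.}~\cite{sie} show that the symmetry of a Keldysh action is equivalent to the hierarchy of two-branch FDR, which they take as the definition of equilibrium. Quantum processes can be reconstructed from correlators given in all orders~\cite{afl}, or from chronological ones~\cite{lin,bel}, but the latter construction does not provide a thermal state. Stationary Markov dilations under detailed balance were built in~\cite{fg}. The thermal reconstruction theorems of~\cite{kl,bf} start from imaginary-time functions. Passivity and boundedness criteria for the KMS condition~\cite{pw,gl} assume that the whole algebra of observables is given. Recently Amoretti and Brattan~\cite{ab} studied the positivity conditions which must supplement the FDR for classical local noise, and named the quantum regime as an open extension.

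Below we consider CFs which satisfy only the general requirements of positivity, causality and stationarity, and prove the following.

(i) The generating FDR holds if and only if the CF belongs to a system in a KMS state. The system is then unique among all quantum models of the CF, thermal or not (Theorem~1).

(ii) The worst multiplicative violation of the FDR equals the distance of the state from equilibrium (Theorem~2). The size of the system, the order of the correlators and the length of the observation do not enter.

(iii) The generating FDR is equivalent to the single equality $\langle e^{-\beta E}\rangle=1$ for the work $E$, provided that one thermal qubit may take part in the protocols (Theorem~3).

Two ingredients are borrowed. One is the thermal Reeh-Schlieder argument~\cite{by,jak}. It is normally applied to a system already known to be in equilibrium, where it has also long been known that correlators in one time order determine all others by analyticity~\cite{ara}. Here we use it to construct the system. The other is the comparison of the time evolution with the modular operator, as in~\cite{pw,gl}.

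\section{Quantum characteristic functionals}

We put $\hbar=1$ and fix $0<\beta<\infty$. Let $X_j$ be any family of Hermitian observables with $\|X_j\|\le1$. An unbounded observable can be represented by its bounded functions.

A {\it word} is a formal product
\begin{equation}
w=x_{j_n}(t_n)\cdots x_{j_1}(t_1).
\end{equation}
It is {\it chronological} if $t_n\ge\dots\ge t_1$. The empty word is denoted by $1$. We write $w_s$ for $w$ with all times increased by $s$, and $w\le s$ if none of its times exceeds $s$. The reversed word is
\begin{equation}
\bar w=x_{j_1}(-t_1)\cdots x_{j_n}(-t_n).
\end{equation}
Reversal preserves chronological order. We extend it linearly to polynomials, that is to finite linear combinations of words.

Substituting Heisenberg operators for the letters, a system in a stationary state $\rho_0$ defines the two-branch correlators $D(w,u)=\Tr\rho_0\,w^\dagger u$, with $w,u$ chronological. They have three properties.

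(A) {\it Positivity.} All finite matrices $D(w_k,w_l)$ are positive semidefinite, $D(1,1)=1$, and $|D|\le1$.

(B) {\it Causality.} If $w,u\le s$, then
\begin{equation}
D(x_j(s)w,u)=D(w,x_j(s)u).\label{caus}
\end{equation}

(C) {\it Stationarity.} $D(w_s,u_s)=D(w,u)$, and $D$ is continuous in its time arguments.

From now on $D$ is an arbitrary kernel on pairs of chronological words with these properties. We call such a kernel {\it admissible}. No underlying system is assumed.

By (A), there is a Hilbert space $\cH$ spanned by vectors $\psi_w$ with $\langle\psi_w,\psi_u\rangle=D(w,u)$. Scalar products are antilinear in the first factor. By (C), time shifts define a self-adjoint operator $L$:
\begin{equation}
e^{iLs}\psi_w=\psi_{w_s},\qquad \Omega\equiv\psi_1,\qquad L\Omega=0 .
\end{equation}
For a finite system, $\psi_w=w\rho_0^{1/2}$ and $L=[H,\cdot\,]$.

Let $a=\{a_j(t)\}$ be integrable complex sources, finitely many of them nonzero. Put
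\begin{equation}
\psi[a]=\sum_{w}\int a_{j_n}(t_n)\cdots a_{j_1}(t_1)\,\psi_w\,d^nt ,
\end{equation}
with the sum over $n$ and the indices, and the integral over $t_n\ge\dots\ge t_1$. The series is bounded by $\exp\|a\|_1$, so $\psi[a]$ is an entire function of $a$. For real probe functions $v$ and forces $f$, the CF is
\begin{equation}
\Xi(v;f)=\|\psi[a]\|^2,\qquad a=if+v/2 .\label{cf}
\end{equation}
For an actual system this is the chronologically symmetrized CF of~\cite{kuz}, and $D$ is the set of its Taylor coefficients.

A {\it model} of $D$ consists of Hermitian contractions $X_j(t)$ and a unit vector $\Omega$ such that $D(w,u)=\langle w\Omega,u\Omega\rangle$. Mixed states are included by purification. Let $\cM$ be the von Neumann algebra generated by all $X_j(t)$. We restrict the model to the closure of $\cM\Omega$ and put $\omega(A)=\langle\Omega,A\Omega\rangle$.

The model is {\it thermal} if $X_j(t)=e^{iLt}X_j(0)e^{-iLt}$, $L\Omega=0$, and $\omega$ obeys the KMS condition. This means that for all $A,B\in\cM$ the function $\omega(AB_t)$, where $B_t=e^{iLt}Be^{-iLt}$, extends to a bounded continuous function on $0\le\text{Im}\,t\le\beta$, analytic inside, with
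\begin{equation}
\omega(AB_{t+i\beta})=\omega(B_tA).\label{kms}
\end{equation}
This is the form which the canonical distribution takes for systems of any size.

\section{The generating FDR}

Let $D'$ be a second admissible kernel, intended to describe the time-reversed system. Primes will mark all objects built from it. Write $\theta a(t)=a(-t)$. In the time domain, the generating FDR of~\cite{kuz} reads
\begin{gather}
\Xi'(\theta v;\theta f)=\Xi(\widetilde v;\widetilde f),\label{fdr}\\
\widetilde f=Cf-\tfrac12Sv,\qquad \widetilde v=2Sf+Cv,\nonumber
\end{gather}
where $C=\cos(\beta\partial_t/2)$ and $S=\sin(\beta\partial_t/2)$. We require it for band-limited sources, that is for those with smooth, compactly supported Fourier transforms.

It is convenient to rewrite (\ref{fdr}) with the help of
\begin{equation}
G=e^{-\beta L/2}.
\end{equation}
One has $i\widetilde f+\widetilde v/2=a(t-i\beta/2)$. For real $s$, $e^{iLs}\psi[a]=\psi[a(\cdot-s)]$, and for band-limited $a$ the right side is entire in $s$. Hence $\psi[a]\in\Dom G$, and (\ref{fdr}) says that $\|G\psi[a]\|=\|\psi'[\theta a]\|$. A function holomorphic in $a$ and antiholomorphic in $b$ is fixed by its values at $a=b$. Therefore (\ref{fdr}) is equivalent to
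\begin{equation}
\langle G\psi[b],G\psi[a]\rangle=\langle\psi'[\theta b],\psi'[\theta a]\rangle .\label{pol}
\end{equation}

The pairs $(\psi[a],\psi'[\theta a])$ and the pairs $(\psi_w,\psi'_{\bar w})$ span the same closed subspace of $\cH\oplus\cH'$. Indeed, the former are sums of integrals of the latter. Conversely, band-limited sources are dense in $L^1$, so $a$ may be taken as a sum of narrow pulses at the times of $w$. Differentiating once in each amplitude and shrinking the pulses gives $(\psi_w,\psi'_{\bar w})$. Coinciding times are reached by continuity.

Since $G$ is closed, the identity (\ref{pol}) passes from either spanning set to the whole subspace. Thus the generating FDR is equivalent to the following: all $\psi_w$ lie in $\Dom G$, and
\begin{equation}
Q(w,u)\equiv\langle G\psi_w,G\psi_u\rangle=D'(\bar w,\bar u).\label{ker}
\end{equation}

In this form its necessity is quickly checked for systems of any size. In a thermal model, $G^2$ is the modular operator, and the modular conjugation $J$ satisfies $GA\Omega=JA^\dagger\Omega$ for $A\in\cM$~\cite{br}. The operators $X_j'(t)=JX_j(-t)J$ play the part of the transposed observables. For them $\bar w\Omega=Jw^\dagger\Omega=Gw\Omega$, which gives (\ref{ker}).

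We shall also consider the approximate relation: all $\psi_w$ lie in $\Dom G$, and
\begin{equation}
c_-D'(\bar A,\bar A)\le Q(A,A)\le c_+D'(\bar A,\bar A)\label{app}
\end{equation}
for all linear combinations $A$ of chronological words, with $0<c_-\le c_+<\infty$. The kernels are extended sesquilinearly. If $A$ is the Kraus operator of some outcome of an experiment, then $Q(A,A)$ is the probability of this outcome weighted by $e^{-\beta E}$, where $E$ is the energy given to the system. So (\ref{app}) is the Crooks-Tasaki relation~\cite{cro,tas} for individual outcomes, required only up to a bounded factor.

\section{Reconstruction of the system}

Assume (\ref{app}). The exact FDR is the case $c_\pm=1$. Of the continuity in (C), we use only the existence of the generators $L$ and $L'$.

Let $\cH_b$ be the set of vectors with bounded $L$-spectrum. It is dense, it is a core of $G$, and $G\cH_b=\cH_b$. We also use the following consequence of the reflection principle: a function continuous on a closed strip, analytic inside, and zero on an interval of one edge, is zero everywhere.

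The construction has five steps.

\medskip
(i) {\it The past spans the whole space.} Suppose that $\chi$ is orthogonal to all $\psi_w$ with $w\le s$. Take any chronological $u$. Since $\psi_u\in\Dom G$, the function $\langle\chi,e^{iLz}\psi_u\rangle$ is continuous on the strip
\begin{equation}
0\le\text{Im}\,z\le\beta/2\label{strip}
\end{equation}
and analytic inside. It vanishes for large negative real $z$, because then $u_z\le s$. Hence it vanishes at $z=0$, and $\chi=0$. So for every $s$ the vectors $\psi_w$ with $w\le s$ span a dense subspace.

\medskip
(ii) {\it The observables.} Let $\xi=\sum c_ww$ be a combination of chronological words $w\le s$, with the seminorm defined by $D$. Let $x=x_j(s)$. By (\ref{caus}) and the Schwarz inequality, $\|x^m\xi\|^2\le\|\xi\|\,\|x^{2m}\xi\|$. By (A), $\|x^m\xi\|\le\sum|c_w|$. Iterating, we get
\[
\|x\xi\|\le\|\xi\|^{1-2^{-k}}\Big(\sum|c_w|\Big)^{2^{-k}}\to\|\xi\|
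\]
as $k\to\infty$. Therefore the rule
\begin{equation}
X_j(s)\psi_w=\psi_{x_j(s)w},\qquad w\le s,\label{X}
\end{equation}
is well defined. By step (i) it extends to a Hermitian contraction on the whole of $\cH$. It also gives $X_j(s+t)=e^{iLt}X_j(s)e^{-iLt}$ and $\psi_w=w\Omega$. We have obtained a model of $D$, in which the observables can be multiplied in any order.

This model is the only one. Any other model, with operators $\check X_j(t)$ and vector $\check\Omega$, defines an isometry $V\psi_w=\check w\check\Omega$. The equality $\check X_j(s)V=VX_j(s)$ holds on the vectors $\psi_w$ with $w\le s$, and hence everywhere. So the two models are unitarily equivalent.

\medskip
(iii) {\it The reversed observables.} The vectors $G\psi_w$ span a dense subspace. Indeed, their set is invariant under $e^{iLs}$. If $\chi$ is orthogonal to it, then so is $P\chi$ for any spectral projection $P$ of $L$ on a bounded interval. Then $GP\chi$ is orthogonal to all $\psi_w$, so $P\chi=0$.

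By (\ref{app}), the rule $WG\psi_w=\psi'_{\bar w}$ therefore defines a bounded invertible map $W:\cH\to\cH'$, with $W\Omega=\Omega'$ and
\begin{equation}
\|W\|\,\|W^{-1}\|\le\kappa\equiv(c_+/c_-)^{1/2}.
\end{equation}
Reversal changes the sign of a time shift, so $We^{iLs}=e^{-iL's}W$. Consequently
\begin{equation}
G'WG=W\quad\text{on }\Dom G.\label{sym}
\end{equation}
In particular $G'\psi'_{\bar w}=W\psi_w$. The hypothesis is thus symmetric in $D$ and $D'$, and steps (i) and (ii) apply to $D'$ too. Define
\begin{equation}
Y_j(t)=W^{-1}X'_j(-t)W .
\end{equation}
These operators are bounded, and $Y_j(t+s)=e^{iLs}Y_j(t)e^{-iLs}$. For an arbitrary word $A$, chronological or not, put
\begin{equation}
\widehat A=W^{-1}\bar AW,
\end{equation}
where $\bar A$ is evaluated in the primed model. This is the product of the corresponding $Y$'s in the opposite order, so $\widehat{AB}=\widehat B\widehat A$.

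Call a word $A$ {\it regular} if
\begin{equation}
A\Omega\in\Dom G,\qquad GA\Omega=\widehat A\Omega .\label{reg}
\end{equation}
Chronological words are regular by the definition of $W$. Shifts of regular words are regular.

\medskip
(iv) {\it Removal of the time ordering.} This is the main step. For regular words $A,B$ and $\chi\in\cH_b$, consider
\begin{align}
F_1(z)&=\langle G\chi,\,Ae^{iLz}B\Omega\rangle,\nonumber\\
F_2(z)&=\langle e^{-iLz^*}\chi,\,\widehat Be^{-iLz}\widehat A\Omega\rangle .
\end{align}
Both functions are continuous on the strip (\ref{strip}) and analytic inside. For $F_1$ this follows from $B\Omega\in\Dom G$. For $F_2$ it follows from
\[
e^{-iLz}\widehat A\Omega=e^{iL(i\beta/2-z)}A\Omega
\]
and $A\Omega\in\Dom G$. On the lower edge,
\begin{equation}
F_1(s)-F_2(s)=\langle G\chi,AB_s\Omega\rangle-\langle\chi,\widehat{AB_s}\Omega\rangle .\label{low}
\end{equation}
On the upper edge, at $z=s+i\beta/2$, (\ref{reg}) gives
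\begin{equation}
F_1(z)-F_2(z)=\langle G\chi,[A,\widehat B_s]\Omega\rangle .\label{up}
\end{equation}
The expression (\ref{low}) vanishes for all $\chi\in\cH_b$ exactly when $AB_s$ is regular. We now pass from one edge to the other and back.

First let $A$ be chronological and $B=x_k(0)$. For large negative $s$ the word $AB_s$ is chronological, so (\ref{low}) vanishes. Then $F_1\equiv F_2$, and (\ref{up}) yields
\begin{equation}
AY_k(t)\Omega=Y_k(t)A\Omega\quad\text{for all }t .
\end{equation}
If $A\le s$, the same applies to the chronological word $x_j(s)A$. Hence
\[
Y_k(t)X_j(s)A\Omega=X_j(s)AY_k(t)\Omega=X_j(s)Y_k(t)A\Omega .
\]
By step (i), such vectors $A\Omega$ span a dense subspace. Therefore
\begin{equation}
[X_j(s),Y_k(t)]=0\quad\text{for all }s,t .\label{com}
\end{equation}

Now let $A,B$ be any regular words. By (\ref{com}), the expression (\ref{up}) vanishes. Then (\ref{low}) vanishes too, so $AB$ is regular. By induction on the length, {\bf every} word is regular, and (\ref{reg}) holds for all polynomials.

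The operators $\widehat A$ lie in the commutant $\cM^c$ of $\cM$, and the vectors $\widehat A\Omega$ are dense. Hence $\Omega$ is separating: if $B\in\cM$ and $B\Omega=0$, then $B=0$. The same holds in the primed model.

\medskip
(v) {\it The KMS condition.} Let $c_\pm=1$. Then $W$ is unitary, the $Y$'s are Hermitian, and $\widehat A^\dagger=\widehat{A^\dagger}$. For any polynomials $A,B$, using $G\Omega=\Omega$, we find
\begin{align}
\langle GA\Omega,GB\Omega\rangle&=\langle\Omega,\widehat A^\dagger\widehat B\Omega\rangle
=\langle\Omega,\widehat{BA^\dagger}\Omega\rangle\nonumber\\
&=\langle\Omega,GBA^\dagger\Omega\rangle=\omega(BA^\dagger).\label{fin}
\end{align}
By the Kaplansky density theorem and the closedness of $G$, this extends to all $A,B\in\cM$. The function $\langle e^{-iLz^*/2}A\Omega,e^{iLz/2}B\Omega\rangle$ is then bounded and continuous on $0\le\text{Im}\,z\le\beta$ and analytic inside. It equals $\omega(A^\dagger B_t)$ at $z=t$, and $\omega(B_tA^\dagger)$ at $z=t+i\beta$. This is (\ref{kms}). We have proved the following.

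\medskip
{\bf Theorem 1.} {\it An admissible kernel $D$ has a thermal model at inverse temperature $\beta$ if and only if it obeys the generating FDR (\ref{fdr}) with some admissible $D'$. In that case every model of $D$ is unitarily equivalent to the thermal one, and $D'(\bar w,\bar u)=\omega(uw^\dagger)$.}

\medskip
Thus out-of-time-order correlators impose no further restrictions on the CF. They exist, they are unique, and they obey all the relations of~\cite{oto,tsu}. Any equality or inequality which holds for the CFs of all equilibrium systems is a consequence of (A)--(C) and (\ref{fdr}).

The reduced dynamics of a probe coupled to the $X_j$ depends only on $D$. Therefore the theorem also identifies which CFs can serve as equilibrium thermostats in the stochastic representation of interactions discussed in~\cite{kuz}.

If $D$ has finite rank, then $\cM$ is a finite sum of matrix algebras, and $\omega$ has an invertible density matrix $\rho_0$. The KMS condition then says that the dynamics is generated by $H=-\beta^{-1}\ln\rho_0$. So the canonical systems with finitely many levels are exactly the solutions of finite rank.

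\section{Approximate FDR}

Define the {\it defect} of an admissible kernel as
\begin{equation}
d=\inf\,\ln(c_+/c_-),
\end{equation}
over all admissible $D'$ and all constants satisfying (\ref{app}). Put $d=\infty$ if there are none. Suppose that (\ref{app}) holds, so that steps (i)--(iv) above are available.

We use three standard results.

(a) A cyclic and separating vector $\Omega$ has a modular operator $\Delta$ and a conjugation $J$~\cite{br}. They satisfy $J\cM^cJ=\cM$, $\Delta^{is}\cM\Delta^{-is}=\cM$, $J\Delta J=\Delta^{-1}$, and $JB^\dagger\Omega=\Delta^{-1/2}B\Omega$ for $B\in\cM^c$. Both commute with every unitary that fixes $\Omega$ and preserves $\cM$. A faithful normal state is KMS exactly when its modular group is $A\mapsto A_{-\beta s}$.

(b) Every bounded $*$-derivation $\delta$ of a von Neumann algebra has the form $i[h,\cdot\,]$, with $h$ in the algebra and $0\le h\le\|\delta\|$~\cite{klr,ped}.

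(c) Let $h\in\cM$ be Hermitian, with $\omega([h,A])=0$ for all $A\in\cM$. Then $h$ is fixed by the modular group of $\omega$, and the state proportional to $\omega(e^{-h}\,\cdot\,)$ has the modular group $A\mapsto e^{-ihs}\Delta^{is}A\Delta^{-is}e^{ihs}$~\cite{pt}.

By (a), $L$ commutes with $\Delta$, and $JLJ=-L$. Hence the closure of
\begin{equation}
K=\ln\Delta+\beta L
\end{equation}
is self-adjoint, and $JKJ=-K$. The state is thermal exactly when $K=0$. We estimate $K$ in three steps.

\medskip
(i) Let $A$ be a polynomial and $B=A^\dagger A$, so that $\bar B=\bar A\bar A^\dagger\ge0$. By (\ref{reg}) and (\ref{sym}), $G'\bar B^n\Omega'=WB^n\Omega$. Therefore
\[
\omega'(\bar B^n)=\langle\Omega',WB^n\Omega\rangle\le\|W\|\,\|B\|^n .
\]
Since $\Omega'$ is separating, $\omega'(\bar B^n)^{1/n}\to\|\bar B\|$. Thus $\|\bar A\|\le\|A\|$, and
\begin{equation}
\|\widehat A\|\le\kappa\|A\| .
\end{equation}

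(ii) The operator $A_1=J\widehat A^\dagger J$ belongs to $\cM$. By (a) and (\ref{reg}),
\begin{equation}
A_1\Omega=\Delta^{-1/2}GA\Omega=e^{-K/2}A\Omega,\quad\|A_1\|\le\kappa\|A\| .\label{it}
\end{equation}
Such an $A_1$ exists for every $A\in\cM$. To see this, approximate $A$ strongly by polynomials of no greater norm, take a weak limit point of the corresponding operators $A_1$, and use the fact that the graph of $e^{-K/2}$ is weakly closed.

We can now iterate (\ref{it}), which gives $\|e^{-nK/2}A\Omega\|\le\kappa^n\|A\|$ for all $n$. So the spectral measure of $K$ in each vector $A\Omega$ is carried by $[-2\ln\kappa,\infty)$. These vectors are dense, and $JKJ=-K$. Hence $\|K\|\le2\ln\kappa$. Since $K$ depends only on $D$, we conclude that
\begin{equation}
\|K\|\le d .\label{Kd}
\end{equation}

(iii) The maps $\tau_s(A)=e^{iKs}Ae^{-iKs}$ are automorphisms of $\cM$, with bounded generator $\delta=i[K,\cdot\,]$. Let $g$ be a test function whose Fourier transform vanishes on $[-\|K\|,\|K\|]$. Then $\int g(s)\tau_s(A)\,ds$ annihilates $\Omega$, and therefore is zero. So the bounded function $\tau_s(A)$ has all its frequencies in this interval. Bernstein's inequality~\cite{boas} gives $\|\delta\|\le\|K\|$.

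By (b), $\delta=i[h,\cdot\,]$ with $h\in\cM$ and $0\le h\le\|K\|$. The state $\omega$ is invariant under $\tau_s$, so (c) applies. The state
\begin{equation}
\varphi(A)=\omega(e^{-h}A)/\omega(e^{-h})
\end{equation}
has the modular group $\tau_{-s}(\Delta^{is}A\Delta^{-is})=A_{-\beta s}$. Hence $\varphi$ is thermal. The operator $h$ is fixed by both $\tau_s$ and the modular group of $\omega$, so it is conserved in time.

\medskip
Conversely, let $\varphi$ be thermal, with vector $\Omega_\varphi$, and let $h\ge0$ be a conserved element of its algebra. Put
\begin{equation}
\sigma=e^h/\varphi(e^h),\qquad\omega(A)=\varphi(\sigma A).\label{pert}
\end{equation}
This state has the stationary vector $\sigma^{1/2}\Omega_\varphi$. From $GB\Omega_\varphi=JB^\dagger\Omega_\varphi$ we get $Q(A,A)=\varphi(A\sigma A^\dagger)$. Take for $D'$ the reversed kernel of $\varphi$, so that $D'(\bar A,\bar A)=\varphi(AA^\dagger)$. Then (\ref{app}) holds with $c_\pm$ equal to the ends of the spectrum of $\sigma$, and $d\le\|h\|$. Together with (\ref{Kd}) and step (iii), this closes the chain of inequalities.

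\medskip
{\bf Theorem 2.} {\it An admissible kernel has finite defect if and only if it is the kernel of a state of the form (\ref{pert}), with $\varphi$ thermal and $h\ge0$ bounded and conserved. In that case its model is unique, and}
\begin{equation}
d=\|\ln\Delta+\beta L\|=\min\|h\| ,\label{main}
\end{equation}
{\it where the minimum is over all such representations.}

\medskip
For a finite system with invertible $\rho_0$ whose observables generate all matrices, $d$ is the difference between the largest and the smallest eigenvalue of $\ln\rho_0+\beta H$. Two consequences hold in general.

First, for the optimal $\varphi$ and every $A\in\cM$,
\begin{equation}
|\omega(A)-\varphi(A)|\le2\tanh(d/4)\,\|A\| .\label{tanh}
\end{equation}
This covers products of any length, at any times and in any order. To prove it, note that the left side is at most $\varphi(|\sigma-1|)\|A\|$. The variable $\sigma$ has mean $1$ and lies in some interval $[m,me^d]$. By convexity,
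\[
\varphi(|\sigma-1|)\le\frac{2(me^d-1)(1-m)}{m(e^d-1)},
\]
and the right side is largest at $m=e^{-d/2}$. This is the usual estimate for Hilbert's projective metric~\cite{rkw}.

Second, suppose that $D$ is ergodic, that is the time average of $D(w,u_s)$ equals $D(w,1)D(1,u)$. Then the only stationary vectors are the multiples of $\Omega$, so $h$ is a number. Thus {\bf an ergodic system either obeys the FDR exactly or violates it by an unbounded factor}.

\section{The work equality}

The best known consequence of the generating FDR is the equality of Bochkov and Kuzovlev~\cite{bk,kuz}, which is the cyclic case of Jarzynski's equality~\cite{jar}:
\begin{equation}
\langle e^{-\beta E}\rangle=1 .\label{bke}
\end{equation}
It makes no reference to a reversed system. We show that it nevertheless contains the whole FDR.

Add a qubit with energies $e_0\ne e_1$ and canonical populations $p_0,p_1$. A {\it protocol}, in the interaction picture, is a finite chronological sequence of kicks $\exp[ix_j(t)\otimes b]$, with $b$ a Hermitian $2\times2$ matrix, and of unitary rotations of the qubit. Its matrix elements $U_{mn}$ between qubit states are absolutely convergent series of chronological words. So the vectors $\psi_{mn}=U_{mn}\Omega$ are defined by $D$ alone.

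The work $E$ is the total gain of energy. Its distribution is the sum over $m,n$, with weights $p_n$, of the spectral measures of $L+e_m-e_n$ in $\psi_{mn}$. For a finite system this is the usual distribution from two energy measurements~\cite{tas}. Hence
\begin{equation}
\langle e^{-\beta E}\rangle=\sum_mp_m\sum_n\|G\psi_{mn}\|^2 ,\label{work}
\end{equation}
where the norm is infinite outside $\Dom G$. In a thermal model $\|G\psi_{mn}\|^2=\omega(U_{mn}U_{mn}^\dagger)$, and (\ref{bke}) follows from unitarity. Now assume (\ref{bke}) for all protocols.

\medskip
(i) Take kicks with scalar $b$ along the letters of a chronological word $w$. Then, for all real $\lambda_k$,
\[
\|G\,e^{i\lambda_nx_{j_n}(t_n)}\cdots e^{i\lambda_1x_{j_1}(t_1)}\Omega\|=1 .
\]
Replace $G$ by $PG$, with $P$ a spectral projection of $L$ on a bounded interval. The vector becomes an entire function of exponential type at most $1$ in each $\lambda_k$, and its norm is at most $1$ for real arguments. Bernstein's inequality, applied once in each variable, gives $\|PG\psi_w\|\le1$. Since $P$ is arbitrary, $\psi_w\in\Dom G$ and $|Q|\le1$.

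\medskip
(ii) For any protocol put
\[
\Gamma_{mk}=\sum_n\langle G\psi_{kn},G\psi_{mn}\rangle .
\]
A final rotation $r$ of the qubit turns $\Gamma$ into $r\Gamma r^\dagger$. With $p=\text{diag}(p_0,p_1)$, Eqs.~(\ref{bke}) and (\ref{work}) give $\Tr r^\dagger p\,r\,(\Gamma-1)=0$ for all $r$. Since $p_0\ne p_1$, the matrices $r^\dagger p\,r$ span all Hermitian matrices. Thus $\Gamma=1$.

\medskip
(iii) Let $x=x_j(s)$, and let $w,u$ be chronological words with no time earlier than $s$. Let $U_0$ and $U_1$ be the products of scalar kicks along $w$ and $u$, with independent amplitudes. Choose the protocol
\[
U=\big(U_0\otimes|0\rangle\langle0|+U_1\otimes|1\rangle\langle1|\big)\,e^{i\lambda x\otimes\sigma_x},
\]
where $\sigma_x$ is the Pauli matrix. It is a chronological sequence of allowed kicks. The condition $\Gamma_{10}=0$ becomes
\[
Q(U_0\cos\lambda x,\,U_1\sin\lambda x)=Q(U_0\sin\lambda x,\,U_1\cos\lambda x).
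\]
All the power series here converge, by step (i). The term linear in $\lambda$ and in each amplitude gives
\begin{equation}
Q(w,\,u\,x_j(s))=Q(w\,x_j(s),\,u).
\end{equation}

This is the causality condition (B) for the kernel $D'(\bar w,\bar u)\equiv Q(w,u)$. The kernel $D'$ satisfies (A) by step (i). It is stationary, and it is continuous under a shift of one word, which is all that is needed to define $L'$. So the construction of Sec.~IV applies with $c_\pm=1$.

\medskip
{\bf Theorem 3.} {\it An admissible kernel has a thermal model, and hence obeys the generating FDR, if and only if (\ref{bke}) holds for all protocols with one thermal qubit.}

\section{Two counterexamples}

The qubit in Theorem~3 cannot be omitted. Take the direct sum of a spin $1/2$ and a spin $1$, with spin operators $I_x,I_y,I_z$. Let $H=I_z$, and take the single observable $X=I_x$. Put $\mu_l=\text{Tr}_l\,I_ze^{-\beta I_z}$ for the block of spin $l$, and
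\[
\rho_0=\frac{e^{-\beta H}(1+\eta N)}{\Tr e^{-\beta H}},\qquad
N=\frac{I_z}{\mu_{1/2}}\oplus\Big(-\frac{I_z}{\mu_1}\Big).
\]
For small $\eta\ne0$ this is a stationary density matrix.

Any classical force produces the same rotation $U$ in both blocks, so $UI_zU^\dagger=\mathbf n\cdot\mathbf I$ with a common vector $\mathbf n$. Then $\Tr e^{-\beta H}UNU^\dagger=n_z-n_z=0$, and
\[
\langle e^{-\beta E}\rangle=\Tr e^{-\beta H}U\rho_0e^{\beta H}U^\dagger=1 .
\]
However, the operators $X(t)$ generate the full matrix algebras of both blocks, and $\rho_0e^{\beta H}$ is not scalar in them. So this model is not thermal. By the uniqueness in Theorem~1, its CF violates the FDR.

Nor can one put $\beta=0$ in Theorem~1. At infinite temperature the FDR reads $D(w,u)=D'(\bar w,\bar u)$, and a thermal model is one in which $\omega$ is a trace. Let ``tr'' be the normalized trace of $4\times4$ matrices. Haagerup and Musat~\cite{hm} found a continuous semigroup $\Lambda_t$ of unital, trace-preserving, completely positive maps of these matrices which is not factorizable for small $t>0$. That is, no von Neumann algebra with a trace $\omega$ contains two unital copies $\pi_0,\pi_1$ of the matrices such that
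\begin{equation}
\omega(\pi_1(x)\pi_0(y))=\text{tr}\,x\Lambda_t(y).\label{fac}
\end{equation}

Take all Hermitian contractions as letters, and define $D(w,u)$ by the regression rule. Start from the unit matrix and go through the times in increasing order. Multiply from the left by each letter of $u$ and from the right by each letter of $w$, apply $\Lambda$ in the intervals, and finally take tr. This kernel is admissible: (A) follows from the Kraus representation, (B) from the preservation of the trace, and (C) from unitality and continuity. Reading the same expression backwards and transposing all matrices, we obtain $D(w,u)=D'(\bar w,\bar u)$. Here $D'$ is built by the same rule from the transposed letters and the transposed adjoint semigroup. So the FDR holds.

Suppose that there were a tracial model. Words at a single time are chronological, and the trace is faithful. Hence the operators at a fixed time would obey every polynomial relation of the matrices. Those at times $0$ and $t$ would form two copies satisfying (\ref{fac}), which is impossible. Sufficiency therefore depends on the nonzero width $\hbar\beta/2$ of the strip (\ref{strip}).

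\section{Conclusion}

For positive, causal and stationary statistics of bounded observables, the generating FDR at finite temperature is equivalent to the existence of an underlying equilibrium system, and it determines that system uniquely. Its violation measures the distance from equilibrium exactly, and the work equality with one qubit suffices to establish it.

These statements use correlators of all orders, and the reconstructed system is in general infinite. We have not characterized CFs truncated at a finite order, nor the limits of systems with finitely many levels.

\end{document}
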